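\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\renewcommand{\thelemma}{\arabic{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand\pf{\noindent{\it Proof.}\ }
\newcommand\epf{\hfill$\square$\medskip}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\bV{{\mathbf V}}
\newcommand\calA{{\mathcal A}}
\newcommand\calB{{\mathcal B}}
\newcommand\calC{{\mathcal C}}
\newcommand\calM{{\mathcal M}}
\newcommand\frakS{{\mathfrak S}}
\newcommand\id{{\rm id}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Hom{{\rm Hom}}
\newcommand\dist{{\rm dist}}

\begin{document}

\title{Symmetric lattice models and\\ numbers of points over finite fields}
\author{Claude}
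\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$, and let $\Gamma$ be a
finite system of equations of the form $x+y=z$ or $xy=z$. By the rationality
of the zeta function, the number $\#\Gamma(\FF_{q^n})$ of its solutions is
the supertrace of the $n$-th power of a matrix. One may ask whether this
matrix can be assembled from finitely many pieces, in the same way as $\Gamma$
is assembled from its equations and variables. The number of solutions would
then be the partition function of a lattice model of statistical mechanics on
the product of $\Gamma$ with a cycle of length $n$:
\begin{equation}\label{count}
\#\Gamma(\FF_{q^n})=Z_n(\Gamma).
\end{equation}

Kontsevich predicts such an identity, for systems which are periodic on a
discrete torus, in his higher-dimensional Weil conjecture
\cite[Conjecture 7]{Ko}. The weights are complex numbers and the spaces of
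states are super vector spaces. His main evidence is an infinite-dimensional
$p$-adic analogue, which comes from Dwork's theory \cite{Dw}. His Master
Conjecture \cite[3.5]{Ko} asks for much more than (\ref{count}): the pieces
should satisfy all the axioms of a ring as identities between operators, on a
space which is exactly the space of functions on $\FF_{q^n}$.

This paper is about the numerical identity (\ref{count}) for all systems
$\Gamma$. A model attaches a tensor with $t$ legs to each variable that occurs
$t$ times. We call the model \emph{symmetric} if this tensor does not depend on
the order of the occurrences. We prove that \emph{no symmetric model, with
arbitrary complex weights and arbitrary super vector spaces, satisfies
{\rm(\ref{count})} for all $\Gamma$}. Indeed the identity fails for every
sufficiently large $n$. The result covers all spin models with complex weights,
and all models which are unitary in the sense of 2.2. No operator identity is
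imposed on the pieces that represent addition and multiplication.

The closest results that we know belong to the theory of automatic structures.
Khoussainov, Nies, Rubin and Stephan \cite{KNRS} showed that an integral domain
presented by finite automata is finite. Abu Zaid, Gr\"ader and Kaiser
\cite{AGK} showed that the field of reals is not $\omega$-automatic. In those
settings an element is a word in a finite alphabet, and the automata recognize
the operations themselves. Here there are two further difficulties. A model can
have exponentially many states which correspond to no element of the field and
whose contributions cancel. Moreover, the states which do correspond to
elements need not be words in a finite alphabet, so the pigeonhole principle
does not apply to them.

We meet the first difficulty with the gluing algebra of labelled graphs of
Freedman, Lov\'asz and Schrijver \cite{FLS}. For the second, we show that the
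restriction of a state to an interval of the cycle depends on a bounded number
of parameters. An approximation argument, in the spirit of Yomdin \cite{Yo} and
Bombieri--Pila \cite{BP}, then replaces the pigeonhole principle. Bounds
polynomial in the degree for Yomdin's parametrizations are due to Binyamini and
Novikov \cite{BN}. We need a bound which is also polynomial in the dimension of
the ambient space, and we prove it directly. The final contradiction uses the
``number on the forehead'' configuration of Chandra, Furst and Lipton
\cite{CFL}, with a count of sign patterns as in Alon, Frankl and R\"odl
\cite{AFR}.

We do not settle Kontsevich's Conjecture 7 as it is stated. That conjecture
concerns periodic systems only, and it does not require symmetry. Our proof uses
both the symmetry and the validity of (\ref{count}) on all systems.

Section 1 defines the models. Section 2 gives examples of symmetric models and
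states the theorem in 2.3. It also shows that the theorem is false with
coefficients of characteristic $p$. In Section 3 the elements of $\FF_{q^n}$
are lifted to states of the model. Section 4 contains the approximation
argument and is independent of the preceding sections. The proof is completed
in Section 5.

\section*{Notation}

Vector spaces are complex and of finite dimension, except in 2.4. Super vector
spaces are given homogeneous orthonormal bases, and tensor products are given
the product bases. Linear maps carry the operator norm. The group $\frakS_t$
acts on the $t$-th tensor power of a super vector space with the Koszul signs.
This action is unitary.

Let $H_1,\ldots,H_k$ be vector spaces. The \emph{rank} of an element of
$H_1\otimes\cdots\otimes H_k$ is the least number of pure tensors of which it
is the sum. When we speak of rank we forget the gradings, and we regroup tensor
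factors without signs.

\section{Lattice models for systems of equations}

\subsection{Gates and their powers}

Fix a super vector space $V$ of total dimension $v$. For $n\geq1$ put
$\bV=V^{\otimes n}$.

\begin{definition}
A gate of type $(a,b)$ is a super vector space $U$ together with an even linear
map $g:V^{\otimes a}\otimes U\to V^{\otimes b}\otimes U$. Its $n$-th power
$$g_{(n)}:\bV^{\otimes a}\to\bV^{\otimes b}$$
is obtained by composing $n$ copies of $g$ along $U$ and taking the supertrace
over $U$. The $i$-th copy acts on the $i$-th factor $V$ of each $\bV$.
\end{definition}

This is the dimensional reduction of \cite[3.4]{Ko}. For $a=b=0$ it is the
supertrace of $g^n$. Direct sums of spaces $U$ and changes of parity show that
sums and differences of powers of gates are again powers of gates.

\subsection{Local sequences}

Cut $\{1,\ldots,n\}$ into $k$ consecutive intervals $I_1,\ldots,I_k$, possibly
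empty, and put $W_j=V^{\otimes I_j}$. Then
$$\Hom(\bV^{\otimes a},\bV^{\otimes b})
=\bigotimes_{j=1}^k\Hom(W_j^{\otimes a},W_j^{\otimes b}),$$
so that a map $\bV^{\otimes a}\to\bV^{\otimes b}$ has a rank along this
division.

\begin{definition}
A sequence of even maps $f_n:\bV^{\otimes a}\to\bV^{\otimes b}$ is local if
$\|f_n\|\leq C^n$ for a constant $C$ and if, for each $k$, the rank of $f_n$
along a division into $k$ intervals is bounded independently of $n$ and of the
division.
\end{definition}

\begin{lemma}
The powers of a gate form a local sequence. So does the action of a fixed
permutation on $\bV^{\otimes a}$. Compositions and tensor products of local
sequences are local.
\end{lemma}

\pf A matrix entry of $g_{(n)}$ is a signed sum of $(\dim U)^n$ products of $n$
entries of $g$. This gives the bound on the norm.

To bound the rank, first compose the copies of $g$ within each interval. This
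gives even maps $W_j^{\otimes a}\otimes U\to W_j^{\otimes b}\otimes U$. Then
compose these $k$ maps and take the supertrace. The signs in this second step
depend only on the parities of the basis vectors of $U$ and of the $W_j$. Fix a
basis vector of $U$ at each of the $k$ junctions, and a parity in each of the
$k(a+b)$ factors $W_j$. The corresponding part of $g_{(n)}$ is a pure tensor.
Hence the rank is at most $(\dim U)^k2^{k(a+b)}$.

A permutation acts by a pure tensor once the parities in all factors $W_j$ are
fixed. Finally, norms and ranks are submultiplicative under composition and
under tensor product. \epf

\subsection{Partition functions}

A \emph{system} $\Gamma$ is a finite set of variables together with a finite
list of equations $x+y=z$ or $xy=z$. The three variables of an equation need
not be distinct. Each equation thus contains three occurrences of variables.

\begin{definition}
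A model is a super vector space $V$ with four gates $\eta,\Delta,\alpha,\mu$,
of types $(0,1)$, $(1,2)$, $(3,0)$, $(3,0)$.
\end{definition}

The gate $\eta$ creates a variable and $\Delta$ copies it. The gates $\alpha$
and $\mu$ test the equations $x+y=z$ and $xy=z$. When $n$ is understood, we use
the same letters for their $n$-th powers. Define even tensors
$\omega_t\in\bV^{\otimes t}$ by
$$\omega_1=\eta,\qquad
\omega_{t+1}=(\id^{\otimes(t-1)}\otimes\Delta)\,\omega_t.$$

Let $\Gamma$ be a system in which every variable occurs, and order the
occurrences of each variable. Attach $\omega_t$ to each variable with $t$
occurrences, and $\alpha$ or $\mu$ to each equation. Contract along the
occurrences, with the Koszul signs. The resulting number is the
\emph{partition function} $Z_n(\Gamma)$.

\begin{definition}
The model is symmetric if $\omega_t$ is invariant under $\frakS_t$ for all $n$
and all $t$.
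\end{definition}

For a symmetric model, $Z_n(\Gamma)$ does not depend on the chosen orders. The
condition involves only $\eta$ and $\Delta$. It holds, for any $\eta$, if the
powers of $\Delta$ are cocommutative and coassociative.

\section{Symmetric models}

\subsection{First example: spin models}

Let $S$ be a finite set and let $V=\CC^S$ be purely even. Take
$\Delta(e_s)=e_s\otimes e_s$, and let $\eta,\alpha,\mu$ be arbitrary gates.
Their powers are complex functions on $S^n$ and on $(S^n)^3$. We have
$\omega_t=\sum_{s\in S^n}\eta(s)\,e_s^{\otimes t}$, so the model is symmetric.
Its partition function is
$$Z_n(\Gamma)=\sum_{(s_x)}\ \prod_x\eta(s_x)
\prod_{x+y=z}\alpha(s_x,s_y,s_z)\prod_{xy=z}\mu(s_x,s_y,s_z),$$
where each variable $x$ receives a word $s_x\in S^n$.

\subsection{Second example: unitary models}

Suppose that the adjoints of $\eta$ and $\Delta$ are used as gates for summing
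over a variable and for identifying two variables. For $s\in\frakS_t$, the
scalar product $\langle s\omega_t,\omega_t\rangle$ is then the value of a
network in which all the copies of two variables are identified with one
another. The corresponding number of solutions is $q^n$. We call the model
\emph{unitary} if it gives this number:
$$\langle s\omega_t,\omega_t\rangle=q^n\qquad\text{for all }n,\ t,\ s.$$
In that case $\|s\omega_t-\omega_t\|^2=0$. Hence a unitary model is symmetric.

\subsection{The theorem and the idea of its proof}

\begin{theorem}
Consider any symmetric model and any prime power $q$. For every sufficiently
large $n$, there is a system $\Gamma$ such that
$$Z_n(\Gamma)\neq\#\Gamma(\FF_{q^n}).$$
\end{theorem}

We describe the argument informally, first for a spin model. If (\ref{count})
holds, one can attach a word $u_y\in S^n$ to each $y\in\FF_{q^n}$, so that
freezing a variable at $u_y$ has the same effect as giving it the value $y$.
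Cut the cycle into $k$ short intervals. For each $j$, there is a large set
$A_j$ of elements whose words agree on the $j$-th interval. Now freeze $k$
variables at $y_1\in A_1,\ldots,y_k\in A_k$. The $j$-th interval does not see
$y_j$. So the partition function is a sum of boundedly many products of
functions, each of which omits one of the $y_j$. Such sums are rare. On the
other hand, the condition $\Tr(y_0y_1\cdots y_k)=0$ cuts out every subset of a
large grid as $y_0$ varies.

For a general symmetric model the $u_y$ are vectors satisfying
$\Delta u_y=u_y\otimes u_y$, and no two of them need agree on an interval. For
instance, $\Delta$ can be dual to the multiplication of $\CC[x]/(x^{2^n}-x)$,
written in binary digits as in 2.4 below. The nonzero solutions are then the
vectors $\bigotimes_i(1,\zeta^{2^i})$ with $\zeta^{2^n}=\zeta$, and each factor
determines $\zeta$. We shall show that, on a short interval, many of the $u_y$
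are nevertheless extremely close to one subspace of bounded dimension. This
will be enough.

\subsection{A model in characteristic $p$}

The use of absolute values cannot be replaced by an argument valid over every
field. The following is a form of the classical congruence of Chevalley and
Warning.

\begin{proposition}
There is a symmetric model over $\FF_p$ such that
$Z_n(\Gamma)=\#\Gamma(\FF_{q^n})$ in $\FF_p$ for all $n$ and all $\Gamma$.
\end{proposition}

\pf Let $V^*$ be even, with basis $1,x,\ldots,x^{q-1}$. Expansion of exponents
in base $q$ identifies $\bV^*$ with $\FF_p[x]/(x^{q^n}-x)$, which is an algebra
of functions on $\FF_{q^n}$. Let $\Delta$ be dual to its multiplication.
Addition of exponents with a cyclic carry is the power of a gate with
$\dim U=2$. It computes $x^ax^b$ correctly, except that it gives an extra term
$1$ when $a+b=q^n-1$. This happens exactly when $a_i+b_i=q-1$ for all the
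digits, so the extra term is itself the power of a gate. Thus $\Delta$ is the
power of a gate.

Let $\eta$ be summation over $\FF_{q^n}$. It is minus the coefficient of
$x^{q^n-1}$, so it is the power of a gate. So are
$$\alpha=1-\prod_{i=0}^{n-1}(x^{q^i}+y^{q^i}-z^{q^i})^{q-1},\qquad
\mu=1-\prod_{i=0}^{n-1}(x^{q^i}y^{q^i}-z^{q^i})^{q-1}.$$
These are the characteristic functions of the two equations. \epf

\section{Lifting the elements of the field}

In this section we fix a symmetric model and an integer $n$, and we put
$F=\FF_{q^n}$. We assume that $Z_n(\Gamma)=\#\Gamma(F)$ for every system
$\Gamma$ in which all variables occur.

\subsection{The algebra of a variable}

Let $E\subset\bV$ be the span of the vectors obtained from the $\omega_t$, for
$t\geq1$, by applying linear forms to the first $t-1$ factors. It is a graded
subspace which contains $\eta$.

\begin{lemma}
We have $\Delta(E)\subset E\otimes E$. The restriction of $\Delta$ to $E$ is
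cocommutative and coassociative.
\end{lemma}

\pf Let $x$ be a contraction of $\omega_t$ as above. Then $\Delta x$ and
$(\id\otimes\Delta)\Delta x$ are the corresponding contractions of
$\omega_{t+1}$ and $\omega_{t+2}$. They are therefore invariant under
$\frakS_2$ and $\frakS_3$. By the definition of $E$ we have
$\Delta x\in\bV\otimes E$, and by symmetry $\Delta x\in E\otimes E$. Since
$\Delta x$ is symmetric, $(\Delta\otimes\id)\Delta x$ is a cyclic permutation
of $(\id\otimes\Delta)\Delta x$. Hence the two are equal. \epf

Thus $E^*$ is an associative supercommutative algebra. Adjoin a unit to it, and
call the result $\calA=\CC\oplus E^*$. Define an even linear form $\lambda$ on
$\calA$ by $\lambda(1)=q^n$ and $\lambda(\xi)=\xi(\eta)$ for $\xi\in E^*$.
Pairing $t$ elements of $E^*$ with $\omega_t$ amounts to multiplying them and
applying $\lambda$.

The restrictions of $\alpha$ and $\mu$ to $E^{\otimes3}$ are even elements of
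$\calA^{\otimes3}$. Let $\Gamma$ be a system with set of variables $X$. The
three variables of an equation $e$ define a homomorphism
$\calA^{\otimes3}\to\calA^{\otimes X}$. Let $f_e$ be the image of $\alpha$ or
of $\mu$, according to the type of $e$. Our assumption reads
\begin{equation}\label{moment}
\lambda^{\otimes X}\Bigl(\prod_ef_e\Bigr)=\#\Gamma(F).
\end{equation}
This remains true if some variables do not occur, because each of them
multiplies both sides by $q^n$.

\subsection{Frozen variables}

Let $\Gamma$ be a system with distinguished variables $x_0,\ldots,x_k$, each of
which occurs exactly once. Omit their tensors $\eta$ in the contraction that
defines $Z_n(\Gamma)$. This gives a linear form $T_\Gamma$ on
$\bV^{\otimes(k+1)}$. As $n$ varies, these forms make a local sequence, by
lemma 2 of 1.2.

\begin{proposition}
There are even vectors $u_y\in\bV$, for $y\in F$, with the following
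properties.
\begin{enumerate}
\item $\Delta u_y=u_y\otimes u_y$ and $0<\|u_y\|\leq\|\Delta\|$.
\item For every $\Gamma$ as above, $T_\Gamma(u_{y_0},\ldots,u_{y_k})$ is the
number of solutions of $\Gamma$ in $F$ with $x_i=y_i$ for all $i$.
\end{enumerate}
\end{proposition}

\pf A \emph{labelled system} is a system whose set of variables has the form
$F\sqcup Y$. The variables in $F$ are the labelled ones, and they need not
occur. Gluing along $F$ makes the isomorphism classes of labelled systems into
a commutative monoid. Let $\calM$ be its algebra over $\CC$.

Let $\calB$ be the even part of $\calA^{\otimes F}$. It is a commutative
algebra of finite dimension. For a labelled system $\Gamma$ put
$$z(\Gamma)=(\id^{\otimes F}\otimes\lambda^{\otimes Y})
\Bigl(\prod_ef_e\Bigr)\in\calB.$$
For a map $\varphi:F\to F$, let $\nu(\Gamma)(\varphi)$ be the number of
solutions which give the labelled variables the values $\varphi$. Both $z$ and
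$\nu$ are multiplicative under gluing, so they extend to unital homomorphisms
on $\calM$. By (\ref{moment}),
$$\lambda^{\otimes F}(z(g))=\sum_\varphi\nu(g)(\varphi)\qquad(g\in\calM).$$
Suppose that $z(g)=0$, and let $\bar g$ be obtained by conjugating the
coefficients of $g$. The formula applied to $g\bar g$ gives
$\sum_\varphi|\nu(g)(\varphi)|^2=0$, so $\nu(g)=0$. Therefore
$$z(g)\longmapsto\nu(g)(\id_F)$$
is a well-defined character of the subalgebra $z(\calM)$. Since $\calB$ is
finite over this subalgebra, the character extends to a character $\chi$ of
$\calB$.

A product of two odd elements has square zero, so $\chi$ kills it. Extended by
zero on the odd part, $\chi$ is thus a character of $\calA^{\otimes F}$. It is
a tensor product of characters $\chi_y$ of $\calA$, for $y\in F$. The
restriction of $\chi_y$ to $E^*$ is evaluation at an even vector $u_y\in E$.
The multiplicativity of $\chi_y$ says that $\Delta u_y=u_y\otimes u_y$, and
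this gives $\|u_y\|\leq\|\Delta\|$.

Given $\Gamma$ and $y_0,\ldots,y_k$, replace each $x_i$ by the labelled
variable $y_i$. For the resulting labelled system $\Gamma'$ we have
$\chi(z(\Gamma'))=T_\Gamma(u_{y_0},\ldots,u_{y_k})$. This holds also when some
of the $y_i$ coincide, because each $\chi_y$ is multiplicative. Assertion 2
follows. In particular $\alpha(u_y,u_0,u_y)=1$, so $u_y\neq0$. \epf

\subsection{Restriction to an interval}

Let $B\geq2$ be a bound for the rank of $\Delta$ along all divisions into three
intervals. It depends only on the model. Let $I$ be an interval. Put
$W=V^{\otimes I}$ and write $\bV=W\otimes W'$. Then
$$\Delta=\sum_{a=1}^B\Delta_a\otimes\Delta'_a,\qquad
\Delta_a:W\to W\otimes W,\quad\Delta'_a:W'\to W'\otimes W'.$$
The \emph{support} $S_I(u)$ of a vector $u\in\bV$ is the smallest subspace
$S\subset W$ such that $u\in S\otimes W'$. For a division into intervals
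$I_1,\ldots,I_k$ we have $u\in\bigotimes_jS_{I_j}(u)$.

Put $L=W^{\oplus B}$. For $c=(c^{ah}_{ij})\in\CC^{B^4}$, let
$\Delta_c:L\to L\otimes L$ be the map which sends $(w_1,\ldots,w_B)$ to the
tensor whose $(i,j)$ component is $\sum_{a,h}c^{ah}_{ij}\Delta_aw_h$. It
depends linearly on $c$.

\begin{proposition}
Let $u\neq0$ satisfy $\Delta u=u\otimes u$. Then $\rho=\dim S_I(u)$ is at most
$B$. Let $e_1,\ldots,e_\rho$ be an orthonormal basis of $S_I(u)$, and put
$l=(e_1,\ldots,e_\rho,0,\ldots,0)\in L$. Then
$$\Delta_c\,l=l\otimes l$$
for some $c\in\CC^{B^4}$.
\end{proposition}

\pf Write $u=\sum_ie_i\otimes e'_i$. The vectors $e'_i$ are linearly
independent, and
$$\sum_{i,j}(e_i\otimes e_j)\otimes(e'_i\otimes e'_j)
=\sum_{a,h}\Delta_ae_h\otimes\Delta'_ae'_h.$$
The left side has rank $\rho^2$ and the right side has rank at most $B\rho$.
Hence $\rho\leq B$. Now apply linear forms on $W'\otimes W'$ which are dual to
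the $e'_i\otimes e'_j$. This expresses each $e_i\otimes e_j$ as a linear
combination of the $\Delta_ae_h$. Take the remaining coordinates of $c$ to be
zero. \epf

The number $B^4$ of parameters does not depend on the length of $I$.

\section{Approximation}

\subsection{A polynomial parametrization}

\begin{proposition}
Let $L=\CC^M$, and let $\Delta_c:L\to L\otimes L$ depend linearly on
$c\in\CC^e$. Consider a finite set of pairs $(c,l)$ with $l\neq0$ and
$\Delta_cl=l\otimes l$. Then there are polynomial maps
$$P_1,\ldots,P_M:\RR^{2e+2}\to L$$
of degree at most $4M^2$, such that each of these vectors $l$ is a scalar
multiple of a nonzero value of some $P_h$.
\end{proposition}

\pf We recover the coordinates of $l$ as traces, as in the eigenvalue method
for solving polynomial equations. Let $X_i=X_i(c)$ be the endomorphism of $L$
obtained by following $\Delta_c$ with the $i$-th coordinate form on the first
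factor. For each of our pairs, $X_il=l_il$.

Let $L_c$ be the common kernel of the operators $[X_i,X_j]w$, where $w$ runs
over all words in $X_1,\ldots,X_M$, the empty word included. Words of length at
most $M$ suffice. Indeed, the kernels for successive bounds on the length form
a decreasing chain, which is constant as soon as two consecutive terms agree.
The space $L_c$ contains $l$ and is stable under the $X_i$, and these commute
on it.

Choose $\xi\in\CC^M$ so that, for each of our finitely many pairs, the linear
form $\sum\xi_ix_i$ separates $(l_1,\ldots,l_M)$ from the other joint
eigenvalues of the $X_i$ on $L_c$. For $(c,\theta)\in\CC^{e+1}=\RR^{2e+2}$ put
$$K(c,\theta)=L_c\cap\ker\Bigl(\sum_i\xi_iX_i-\theta\Bigr)^M.$$
For one of our pairs and $\theta=\sum\xi_il_i$, this is the joint generalized
eigenspace of $L_c$ which contains $l$. If its dimension is $h$, the trace of
$X_i$ on it is $hl_i$.

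The space $K(c,\theta)$ is the kernel of the Hermitian matrix
$G=\sum\Phi^*\Phi$. Here $\Phi$ runs over $(\sum\xi_iX_i-\theta)^M$ and the
$[X_i,X_j]w$ with $w$ of length at most $M$. The entries of $G$ are polynomials
of degree at most $2M+4$ on $\RR^{2e+2}$. Write
$\det(\tau-G)=\sum_js_j\tau^j$, and for $1\leq h\leq M$ put
$$G_h=\sum_{j\geq h}s_jG^{j-h},\qquad
P_h=\bigl({\rm tr}(X_iG_h)\bigr)_{1\leq i\leq M}.$$
The degree of $P_h$ is at most $(M-1)(2M+4)+1\leq4M^2$. At a point where
$\dim\ker G=h$, we have $s_h\neq0$, and $G_h$ is $s_h$ times the orthogonal
projector on $\ker G$. At the point attached to one of our pairs, we therefore
get $P_h=s_hh\,l$. \epf

\subsection{Paths in cells}

We recall two results of real algebraic geometry.

\emph{Cylindrical decomposition} (Collins, see \cite[5.1 and 11.1]{BPR}). For
each $d$ there is a constant $a_0$ with the following property. Given $s$ real
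polynomials on $\RR^d$ of degree at most $\beta$, with $s,\beta\geq2$, there is
a cylindrical decomposition of $\RR^d$ into at most $(s\beta)^{a_0}$ cells, on
each of which every polynomial has constant sign. Each section over a cell
$S\subset\RR^{i-1}$ is a continuous semi-algebraic function $g$ with
$Q(z,g(z))=0$. Here $Q$ is a polynomial of degree at most $\beta^{a_0}$, and
$Q(z,\cdot)$ is a nonzero polynomial for every $z\in S$.

\emph{Milnor's bound} \cite{Mi}. An algebraic subset of $\RR^m$ defined by
equations of degree at most $e$ has at most $e(2e-1)^{m-1}$ connected
components.

\begin{lemma}
For each $d$ there is a constant $a_1$ with the following property. Consider an
open bounded box in $\RR^d$ and at most $s$ nonzero real polynomials of degree
at most $\beta$, with $s,\beta\geq2$. Then there are at most $(s\beta)^{a_1}$
connected open sets, whose union is dense in the box, such that:
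\begin{enumerate}
\item none of the polynomials vanishes on any of these sets;
\item any two points of one set are joined inside it by a continuous
semi-algebraic path $\gamma$, which satisfies
$${\rm Var}(h\circ\gamma)\leq\beta^{a_1}\,
\bigl(\max h\circ\gamma-\min h\circ\gamma\bigr)$$
for every quotient $h=h_1/h_2$ of real polynomials of degree at most $\beta$
with $h_2\neq0$ on $\gamma$. Here ${\rm Var}$ is the total variation.
\end{enumerate}
\end{lemma}

\pf Add the $2d$ linear equations of the faces of the box to the polynomials.
Take a cylindrical decomposition, and keep its open cells which lie in the box.
They satisfy assertion 1. Such a cell is given by inequalities
$$g_i^-(z_1,\ldots,z_{i-1})<z_i<g_i^+(z_1,\ldots,z_{i-1}),$$
where $g_i^\pm$ is a root of a polynomial $Q_i^\pm$ as above. The functions
$\theta_i=(z_i-g_i^-)/(g_i^+-g_i^-)$ identify the cell with an open cube. Let
$\gamma(\tau)$, for $0\leq\tau\leq1$, be the path on which each $\theta_i$ is
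an affine function $\theta_i(\tau)$.

On $\RR^{2d+1}$, with coordinates $\tau$ and $w_i^\pm$, put
$z_i=(1-\theta_i(\tau))w_i^-+\theta_i(\tau)w_i^+$. Let $\calC$ be the algebraic
set defined by the equations $Q_i^\pm(z_1,\ldots,z_{i-1},w_i^\pm)=0$. Let
$\calC^\circ$ be its open subset on which $h_2(z)\neq0$ and none of the
polynomials $Q_i^\pm(z_1,\ldots,z_{i-1},\cdot)$ is zero. The path lifts to
$\calC^\circ$. The fibres of $\tau$ on $\calC^\circ$ are finite, so
$\calC^\circ$ has dimension at most one.

It follows that for all but finitely many $t\in\RR$, the equation $h=t$ has
finitely many solutions on $\calC^\circ$. These are isolated points of the
algebraic set $\calC\cap\{h_1=th_2\}$. By Milnor's bound their number is at
most $\beta^{a_1}$, for a suitable $a_1$ depending only on $d$. The variation
of $h\circ\gamma$ is the integral over $t$ of the number of solutions of
$h(\gamma(\tau))=t$. Assertion 2 follows. \epf

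\subsection{Osculating spaces}

\begin{proposition}
For each $d$ there is a constant $a\geq1$, and for each integer $R\geq1$ there
is a constant $C_{d,R}$, with the following property. Let $P:\RR^d\to\CC^M$ be
a polynomial map of degree at most $\beta$, with $\beta\geq2$. Let
$0<\delta<1$, and let $(z_y)_{y\in Y}$ be a finite family of points with
$P(z_y)\neq0$. Then there are a subset $Y'\subset Y$ and a subspace
$O\subset\CC^M$ such that
$$|Y'|\geq\frac{|Y|}{C_{d,R}\,(\beta M/\delta)^a},\qquad
\dim O\leq\binom{R+d}{d},$$
and $\dist(P(z_y),O)\leq2\delta^R\|P(z_y)\|$ for all $y\in Y'$.
\end{proposition}

It is essential for us that $a$ does not depend on $R$.

\medskip
\pf For $0\leq j\leq R$, let $J_j(z)$ be the matrix whose columns are the
partial derivatives of $P$ of order at most $j$. Let $O_j(z)$ be the complex
span of these columns, and let $\Pi_j(z)$ be the orthogonal projector on it.
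Let $r_j\leq\binom{R+d}{d}$ be the largest value of $\dim O_j(z)$.

Write $\sigma_{j,i}$ for the $i$-th elementary symmetric function of the
eigenvalues of $J_jJ_j^*$. The real polynomial $D_j=\sigma_{j,r_j}$ is nonzero
exactly where $\dim O_j(z)=r_j$. There we have
$$\Pi_j=D_j^{-1}\sum_{i=1}^{r_j}(-1)^{i-1}\sigma_{j,r_j-i}\,(J_jJ_j^*)^i.$$
So the real and imaginary parts of the entries of $\Pi_j$ are quotients $h$ of
polynomials of degree at most $\beta'=2\binom{R+d}{d}\beta$. They take their
values in $[-1,1]$.

Put $\kappa=\delta/(2M^2\beta'^{\,a_1})$. Apply lemma 1 of 4.2, in a box which
contains all the $z_y$, to the polynomials $D_j$ and $D_j(h-i\kappa)$. Here $h$
runs over the real and imaginary parts of the entries of $\Pi_j$, and $i$ over
the integers with $|i|\leq1/\kappa$. Polynomials which vanish identically are
omitted; the corresponding $h$ is constant. The number of polynomials is
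$O_{d,R}(M^4\beta^{a_1}/\delta)$. Hence the number of open sets is at most
$C_{d,R}(\beta M/\delta)^a$, with $a$ depending only on $d$. On each open set,
every $h$ stays in an interval of length $\kappa$. Along each of the paths
given by the lemma, we therefore have
\begin{equation}\label{var}
\int_0^1\|\dot\Pi_j(\tau)\|\,d\tau\leq2M^2\beta'^{\,a_1}\kappa=\delta.
\end{equation}
Here $\Pi_j(\tau)$ stands for $\Pi_j(\gamma(\tau))$. It is continuous and
semi-algebraic, hence absolutely continuous.

For a fixed vector $x$, the section $\Pi_j(z)x$ is locally a combination, with
smooth coefficients, of the columns of $J_j(z)$. So its derivatives lie in
$O_{j+1}(z)$. This shows that $\dot\Pi_j=\Pi_{j+1}\dot\Pi_j$ for $j<R$. Put
$N=1-\Pi_R(0)$. Since $N\Pi_j(0)=0$, we get
$$N\Pi_j(\tau)=\int_0^\tau N\Pi_{j+1}\,\dot\Pi_j.$$
By (\ref{var}), $\sup_\tau\|N\Pi_j\|\leq\delta\sup_\tau\|N\Pi_{j+1}\|$. It
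follows that $\|N\Pi_0(1)\|\leq\delta^R$. In other words,
$$\dist(P(z'),O_R(z))\leq\delta^R\|P(z')\|$$
whenever $z$ and $z'$ lie in the same open set.

Move each $z_y$ into one of the open sets, by so little that the unit vector
$P/\|P\|$ changes by at most $\delta^R$. Choose an open set which receives the
largest number of indices $y$, and let $Y'$ be the set of these indices. Take
$O=O_R(z)$ for any point $z$ of that set. \epf

\section{Proof of the theorem}

\subsection{Many lifts on one small subspace}

We return to the symmetric model. Let $B$ be as in 3.3. Put $d=2B^4+2$, and let
$a$ be the constant of proposition 1 of 4.3. Fix an integer $k\geq2$ such that
$$v^{(3a+1)/k}\leq q^{1/3}.$$
For each $n$, cut $\{1,\ldots,n\}$ into $k$ intervals $I_j$ of length at most
$n/k+1$. Put $W_j=V^{\otimes I_j}$ and $\delta=q^{-n/(3a)}$.

\begin{proposition}
For each $R\geq1$ there are $r$ and $c>0$, independent of $n$, with the
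following property. Suppose that {\rm(\ref{count})} holds at $n$ for all
systems, and let $(u_y)_{y\in F}$ be as in 3.2. Then for each $j$ there are a
subset $A_j\subset F$ and a subspace $H_j\subset W_j$ such that
$$|A_j|\geq c\,q^{n/3},\qquad\dim H_j\leq r,$$
$$\|u_y-\pi_ju_y\|\leq2B^{3/2}\delta^R\|u_y\|\qquad(y\in A_j).$$
Here $\pi_j$ is the orthogonal projector on $H_j$, acting on the factor $W_j$
of $\bV$.
\end{proposition}

\pf Proposition 1 of 3.3 attaches to each $u_y$ a vector
$l_y\in W_j^{\oplus B}$ of norm at most $\sqrt B$. This space has dimension
$M\leq Bv^{n/k+1}$. By proposition 1 of 4.1, at least $q^n/M$ of the $l_y$ are
multiples of nonzero values of one polynomial map on $\RR^d$ of degree at most
$4M^2$. Apply proposition 1 of 4.3 to this map. We obtain a subspace $O$ of
dimension at most $\binom{R+d}{d}$, and a set $A_j$ with
$$|A_j|\geq\frac{q^n}{C_{d,R}\,M\,(4M^3/\delta)^a}\geq c\,q^{n/3},$$
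such that $\dist(l_y,O)\leq2\sqrt B\,\delta^R$ for $y\in A_j$.

Let $H_j$ be the sum of the $B$ coordinate projections of $O$, and put
$r=B\binom{R+d}{d}$. For $y\in A_j$, write $u_y=\sum_ie_i\otimes e'_i$ as in
3.3. There are at most $B$ terms. Each $e_i$ is within $2\sqrt B\,\delta^R$ of
$H_j$, and $\|e'_i\|\leq\|u_y\|$. The last inequality follows. \epf

\subsection{Two facts about grids}

Write $\Tr$ for the trace from $F$ to $\FF_p$.

\begin{lemma}
Let $m\geq1$. Let $A_1,\ldots,A_k$ be subsets of $F$, each with more than
$p^{2m^k}$ elements. Then there are subsets $A'_j\subset A_j$ with $m$
elements, such that every subset of $A'_1\times\cdots\times A'_k$ has the form
$$\{(y_1,\ldots,y_k):\Tr(y_0y_1\cdots y_k)=0\}$$
for some $y_0\in F$.
\end{lemma}

\pf The trace form is nondegenerate. So it is enough to make the $m^k$ products
$y_1\cdots y_k$ linearly independent over $\FF_p$. We choose the $A'_j$ one
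after the other. Let $S$ be the span of the products of elements of
$A'_1,\ldots,A'_{j-1}$, with $S=\FF_p$ if $j=1$. Suppose that $i<m$ nonzero
elements $x_1,\ldots,x_i$ of $A_j$ have been chosen, and that the sum
$S'=x_1S+\cdots+x_iS$ is direct. The next element must avoid the quotients
$s'/s$ with $s'\in S'$ and $0\neq s\in S$. There are at most $p^{2m^k}$ such
quotients, so it can be chosen in $A_j$. \epf

\begin{definition}
A complex function of $k$ variables $y_1,\ldots,y_k$ has cylinder rank at most
$b$ if it is a sum of $b$ products $g_1\cdots g_k$, where $g_j$ does not depend
on $y_j$.
\end{definition}

We recall Warren's theorem \cite{Wa}. A family of $s$ real polynomials of
degree at most $k$ in $N\leq s$ variables takes at most $(4eks/N)^N$ sign
vectors with no zero entry, where $e=2.718\ldots$

\begin{lemma}
Fix $k$ and $b$. If $m$ is large enough, the grid $\{1,\ldots,m\}^k$ has a
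subset whose characteristic function is at uniform distance at least $1/2$ from
every function of cylinder rank at most $b$.
\end{lemma}

\pf The functions $g$ of cylinder rank at most $b$ are described by
$N=2bkm^{k-1}$ real parameters. The $m^k$ values of ${\rm Re}\,g-1/2$ are
polynomials of degree at most $k$ in these parameters. If $g$ is at distance
less than $1/2$ from a characteristic function, the signs of these values are
nonzero and determine the subset. For $m\geq2bk$, Warren's theorem shows that
at most $(6m)^{2bkm^{k-1}}$ subsets arise in this way. For large $m$ this is
less than $2^{m^k}$. \epf

\subsection{The Artin--Schreier system}

We now prove theorem 1 of 2.3. Let $k$ be as in 5.1. Consider the system
\begin{gather*}
x_0x_1=w_1,\quad w_1x_2=w_2,\quad\ldots,\quad w_{k-1}x_k=w_k,\\
z_1z_1=z_2,\quad\ldots,\quad z_{p-1}z_1=z_p,\qquad z_1+w_k=z_p,
\end{gather*}
with distinguished variables $x_0,\ldots,x_k$. It expresses the equation
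$z_1^p-z_1=x_0x_1\cdots x_k$. Let $T$ be $1/p$ times the linear form attached
to it in 3.2. By lemma 2 of 1.2, there are constants $C\geq1$ and $b_0$,
independent of $n$, such that $\|T\|\leq C^n$, $\|\Delta\|\leq C^n$, and $T$
has rank at most $b_0$ along $I_1,\ldots,I_k$.

We choose the remaining constants in the following order. None of them depends
on $n$.
\begin{itemize}
\item Choose $R$ such that $q^{R/(3a)}>C^{k+2}$.
\item Let $r$ and $c$ be given by proposition 1 of 5.1.
\item Put $b=b_0B^k(rB^{k-1})^k$.
\item Let $m$ be given by lemma 3 of 5.2, for these values of $k$ and $b$.
\end{itemize}
Now let $n$ be so large that
\begin{equation}\label{large}
c\,q^{n/3}>p^{2m^k}\qquad\text{and}\qquad
2kB^{3/2}\,C^{(k+2)n}\,\delta^R<\tfrac12.
\end{equation}
Suppose that (\ref{count}) holds at $n$ for all systems. Let $u_y$, $A_j$,
$H_j$ and $\pi_j$ be as in 5.1. By the first inequality in (\ref{large}),
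lemma 1 of 5.2 provides a grid $A'_1\times\cdots\times A'_k$ of side $m$.

The equation $z^p-z=w$ has $p$ solutions in $F$ if $\Tr(w)=0$, and none
otherwise. So proposition 1 of 3.2 gives
$$T(u_{y_0},u_{y_1},\ldots,u_{y_k})=
\begin{cases}1&\text{if }\Tr(y_0y_1\cdots y_k)=0,\\
0&\text{otherwise.}\end{cases}$$
Fix $y_0\in F$, and define a function on the grid by
$$g(y_1,\ldots,y_k)=T(u_{y_0},\pi_1u_{y_1},\ldots,\pi_ku_{y_k}).$$
All the vectors involved have norm at most $C^n$. Replace the $u_{y_j}$ by the
$\pi_ju_{y_j}$ one at a time. By proposition 1 of 5.1 and the second inequality
in (\ref{large}), $g$ is at distance less than $1/2$ from the characteristic
function above.

We claim that $g$ has cylinder rank at most $b$. By proposition 1 of 3.3,
$u_{y_0}$ is a sum of at most $B^k$ pure tensors. For $y\in A'_j$, the vector
$\pi_ju_y$ lies in the tensor product of $H_j$ with the supports
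$S_{I_i}(u_y)$, $i\neq j$. Expand it using a fixed basis of $H_j$, and absorb
the coefficients into a factor other than the $j$-th. We get
$$\pi_ju_y=\sum_{\nu=1}^{rB^{k-1}}
w^j_{\nu,1}(y)\otimes\cdots\otimes w^j_{\nu,k}(y),$$
where $w^j_{\nu,i}(y)\in W_i$, and $w^j_{\nu,j}$ does not depend on $y$.
Finally, $T$ is a sum of at most $b_0$ products $T_1\otimes\cdots\otimes T_k$,
where $T_i$ is a linear form on $W_i^{\otimes(k+1)}$. On expanding everything,
$g$ becomes a sum of at most $b$ products
$$\prod_{i=1}^k
T_i\bigl(w^0_i,\,w^1_{\nu_1,i}(y_1),\ldots,w^k_{\nu_k,i}(y_k)\bigr),$$
where $w^0_1\otimes\cdots\otimes w^0_k$ is a term of $u_{y_0}$. The $i$-th
factor does not depend on $y_i$. This proves the claim.

By the choice of the grid, every one of its subsets is obtained for some $y_0$.
So every characteristic function on the grid is at distance less than $1/2$
from a function of cylinder rank at most $b$. This contradicts the choice of
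$m$. Hence (\ref{count}) fails for some system at every $n$ which satisfies
(\ref{large}). \epf

\begin{corollary}
No spin model with complex weights, and no unitary model, satisfies
$Z_n(\Gamma)=\#\Gamma(\FF_{q^n})$ for all systems $\Gamma$ at infinitely many
values of $n$.
\end{corollary}

\pf These models are symmetric, by 2.1 and 2.2. \epf

\begin{thebibliography}{99}

\bibitem{AGK} F. Abu Zaid, E. Gr\"adel, \L. Kaiser, \emph{The field of reals is
not $\omega$-automatic}, STACS 2012, LIPIcs 14, 577--588.

\bibitem{AFR} N. Alon, P. Frankl, V. R\"odl, \emph{Geometrical realization of
set systems and probabilistic communication complexity}, FOCS 1985, 277--280.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in real
algebraic geometry}, second edition, Springer, 2006.

\bibitem{BN} G. Binyamini, D. Novikov, \emph{Complex cellular structures},
Ann. of Math. 190 (2019), 145--248.

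\bibitem{BP} E. Bombieri, J. Pila, \emph{The number of integral points on arcs
and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{CFL} A. Chandra, M. Furst, R. Lipton, \emph{Multi-party protocols},
STOC 1983, 94--99.

\bibitem{Dw} B. Dwork, \emph{On the rationality of the zeta function of an
algebraic variety}, Amer. J. Math. 82 (1960), 631--648.

\bibitem{FLS} M. Freedman, L. Lov\'asz, A. Schrijver, \emph{Reflection
positivity, rank connectivity, and homomorphism of graphs}, J. Amer. Math.
Soc. 20 (2007), 37--51.

\bibitem{KNRS} B. Khoussainov, A. Nies, S. Rubin, F. Stephan, \emph{Automatic
structures: richness and limitations}, Log. Methods Comput. Sci. 3 (2007),
no. 2.

\bibitem{Ko} M. Kontsevich, \emph{Notes on motives in finite characteristic},
in Algebra, Arithmetic, and Geometry, vol. II, Progr. Math. 270, Birkh\"auser,
2009, 213--247; arXiv:math/0702206.

\bibitem{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc.
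Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{Wa} H. Warren, \emph{Lower bounds for approximation by nonlinear
manifolds}, Trans. Amer. Math. Soc. 133 (1968), 167--178.

\bibitem{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57
(1987), 285--300.

\end{thebibliography}

\end{document}
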